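\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\Large Shortest Paths in Weighted Unit-Disk Graphs by a Fixed Schedule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Xue [SoCG'19] reduced the single-source shortest-path problem in weighted unit-disk graphs to offline insertion-only weighted nearest-neighbor searching, with $O(n\log n)$ overhead. This gave a deterministic algorithm with $O(n\log^2 n)$ time and linear space. We give a simpler proof of both statements. In round $t$, our algorithm relaxes the edges leaving the vertices whose tentative distance lies in $[(t-1)/2,(t+1)/2)$. If $d$ is the distance from the source, it is correct because the integers $\lfloor d(u)+d(v)\rfloor$ strictly increase along the edges $(u,v)$ of a shortest path with fewest edges. Running the same algorithm with rounded edge lengths gives their $(1+\varepsilon)$-approximation in $O(n\log n+n\log^2(1/\varepsilon))$ time. The only geometric result we quote is the classical bound for static weighted nearest-neighbor searching.
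\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane. The \emph{weighted unit-disk graph} $G$ of $S$ joins every two points at Euclidean distance at most $1$ by an edge whose length is that distance. In the \emph{single-source shortest-path} (SSSP) problem we are given $S$ and a source $s\in S$, and we want a shortest-path tree of $G$ rooted at $s$.

Since $G$ may have $\Theta(n^2)$ edges, a fast algorithm has to relax many edges at once. It needs a way to process a batch of edges, and an order of the batches in which each vertex takes part only a few times. Earlier near-linear exact algorithms take this order from Dijkstra's algorithm. We show that a window sliding at constant speed over the tentative distances is enough, and we also simplify the processing of a batch.

\medskip\noindent
\textbf{Organization.}
Section~\ref{sec-related} states the results and compares the proofs, and Section~\ref{sec-notation} fixes notation. Section~\ref{sec-exact} proves the exact result, and Section~\ref{sec-approx} derives the approximate one.

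\subsection{Related Work and Our Contributions}\label{sec-related}

Cabello and Jej\v{c}i\v{c}~\cite{CJ} solved the problem in $O(n^{1+\eta})$ time for every fixed $\eta>0$. Kaplan et al.~\cite{KMRSS} obtained $O(n\log^{12+o(1)}n)$ expected time. Both algorithms maintain a dynamic bichromatic closest pair.

Wang and Xue~\cite{WX} showed that a weaker primitive suffices. An instance of the \emph{offline insertion-only weighted nearest-neighbor} (OIWNN) problem is a sequence of operations, all known in advance. An \emph{insertion} adds a point $u\in\mathbb R^2$ with a weight $w(u)$. A \emph{query} $v\in\mathbb R^2$ asks for a previously inserted $u$ that minimizes $w(u)+\norm{u-v}$. We reprove their two results.
\begin{itemize}
\item Exact SSSP takes $O(n\log n+f(n))$ time, where $f(k)$ is the cost of $k$ OIWNN operations. In particular, $O(n\log^2n)$ time and $O(n)$ space suffice (Theorem~\ref{thm-exact} and Corollary~\ref{cor-exact}).
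\item $(1+\varepsilon)$-approximate SSSP takes $O(n\log n+f(n,O(\varepsilon^{-2})))$ time, where $f(k,m)$ is the cost of $k$ operations with at most $m$ insertions. In particular, $O(n\log n+n\log^2(1/\varepsilon))$ time and $O(n)$ space suffice (Theorem~\ref{thm-approx} and Corollary~\ref{cor-approx}).
\end{itemize}

Brewer and Wang~\cite{BW24} kept the framework of~\cite{WX} and reached $O(n\log^2n/\log\log n)$ time with a faster OIWNN algorithm. An, Oh and Xue~\cite{AOX} restated the framework and extended it to disks of different radii. A second route to $O(n\log^2n)$ time comes from the work of Brewer and Wang on geodesic unit-disk graphs~\cite{BW26}. Its main loop is short and needs no grid, but it rests on two dynamic data structures, and it does not give the reduction to an offline problem. Table~\ref{tab} compares the ingredients.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|p{4.5cm}|p{4.3cm}|p{3.1cm}|}
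\hline
\textbf{Source} & \textbf{Order of relaxation} & \textbf{Handling adjacency} & \textbf{Weighted search}\\
\hline
\cite{WX,BW24} & Dijkstra on cells with a correcting pass; three invariants and a consistency lemma & overlay of disks, built with a search tree, then point location & offline, insertions only\\
\hline
\cite{BW26} & Dijkstra with labels fixed on discovery; two invariants & deletion-only unit-disk range-emptiness structure & online, insertions and delete-min\\
\hline
Here & fixed schedule; induction along one path & halving and a stack scan & offline, insertions only\\
\hline
\end{tabular}
\caption{Ingredients of the exact algorithms.}\label{tab}
\end{table}

Two steps are, to our knowledge, new. The first is the schedule and its analysis (Lemmas~\ref{lem-correct} and~\ref{lem-four}). The second is to treat approximation as an exact computation with rounded lengths, which removes the second main loop and the second induction of~\cite{WX}.

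The other ideas are borrowed, and we include their proofs. Grouping vertices by tentative distance goes back to Dial~\cite{Dial} and to the $\Delta$-stepping of Meyer and Sanders~\cite{MS}. The shortcut inequality~\eqref{eq-two} is standard and is also central in~\cite{WX}. Lemmas~\ref{lem-suffix} and~\ref{lem-oiwnn}, and the use of a fine grid to limit insertions, come from~\cite{WX}. The coarse grid and the linear-time envelope scan come from the unweighted algorithm of Chan and Skrepetos~\cite{CS}. Lemma~\ref{lem-first} combines that scan with ordinary binary search, and replaces the planar subdivision of~\cite{WX}.

\subsection{Notations}\label{sec-notation}

Points $u,v\in S$ are \emph{neighbors} if $\norm{u-v}\le1$. We allow $u=v$; the resulting loops have no effect. We write $\ell(u,v)$ for the length of the edge $(u,v)$, and $d(v)$ for the distance from $s$ to $v$ in $G$ under these lengths. The algorithms keep for each $v$ a \emph{label} $\dist[v]$ and a parent $\pred[v]$.

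All algorithms are deterministic and run on a real RAM with square roots. We need no floor instruction, since we only round numbers of absolute value $n^{O(1)}$, which takes $O(\log n)$ time by binary search. We read $\log x$ as $\log_2\max\{x,2\}$. Like~\cite{WX}, we use Fortune's construction of additively weighted Voronoi diagrams together with planar point location, in the following form.

\begin{fact}[\cite{Fortune,EGS}]\label{fact-static}
Given $m$ weighted points and $k$ query points in the plane, one can find for every query $v$ a weighted point $u$ minimizing $w(u)+\norm{u-v}$, in total time $O((m+k)\log m)$ and space $O(m+k)$.
\end{fact}

\section{The Exact Algorithm}\label{sec-exact}

In this section $\ell(u,v)=\norm{u-v}$. For later use, note that Lemmas~\ref{lem-correct} and~\ref{lem-four} need only that
\begin{equation}\label{eq-length}
\text{$\ell$ obeys the triangle inequality, and }\norm{u-v}\le\ell(u,v)\le1\text{ for all neighbors $u,v$.}
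\end{equation}

\begin{algorithm}[h]
\caption{\textsc{SSSP}$(S,s)$}\label{alg}
\begin{algorithmic}[1]
\State $\dist[s]\gets0$, and $\dist[v]\gets\infty$ for all $v\ne s$
\For{$t=0,1,\dots,2n$} \Comment{Round $t$}
  \State $A_t\gets\{u\in S:\ t-1\le 2\,\dist[u]<t+1\}$
  \State $w(u)\gets\dist[u]$ for all $u\in A_t$
  \For{all $u\in A_t$ and all neighbors $v$ of $u$}
    \If{$w(u)+\ell(u,v)<\dist[v]$} \Comment{Relax $(u,v)$}
      \State $\dist[v]\gets w(u)+\ell(u,v)$ and $\pred[v]\gets u$
    \EndIf
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

We first analyze Algorithm~\ref{alg} as written, and then implement lines 5--7 without listing the edges.

\begin{lemma}\label{lem-correct}
Every reachable vertex $v$ has $\dist[v]=d(v)$ from the end of round $\lfloor2d(v)\rfloor$ on. At termination, $\pred$ is a shortest-path tree.
\end{lemma}

\begin{proof}
A finite label is the length of a walk from $s$. So $\dist[v]\ge d(v)$ at all times, and a correct label never changes.

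Let $v\neq s$ be reachable. Among the shortest paths from $s$ to $v$, let $\langle z_0,\dots,z_k\rangle$ have the fewest edges, and put $d_i=d(z_i)$. The vertices $z_{i-1}$ and $z_{i+1}$ are not neighbors, or else $z_i$ could be skipped. Hence
\begin{equation}\label{eq-two}
d_{i+1}-d_{i-1}\ \ge\ \norm{z_{i+1}-z_{i-1}}\ >\ 1\qquad(0<i<k),
\end{equation}
and so the integers $t_i=\lfloor d_{i-1}+d_i\rfloor$, for $1\le i\le k$, strictly increase.

We claim that the label of $z_i$ is correct after round $t_i$. When this round starts, $\dist[z_{i-1}]=d_{i-1}$, by line~1 if $i=1$ and by induction otherwise. Since $0\le d_i-d_{i-1}\le1$,
\[
t_i-1\ \le\ d_{i-1}+d_i-1\ \le\ 2d_{i-1}\ \le\ d_{i-1}+d_i\ <\ t_i+1 .
\]
Thus $z_{i-1}\in A_{t_i}$, and the round relaxes $(z_{i-1},z_i)$. This proves the claim. The first statement follows because $t_k\le\lfloor2d(v)\rfloor\le2n$.

Let $p$ be the final value of $\pred[v]$. When it was set, $d(v)=w(p)+\ell(p,v)\ge d(p)+\ell(p,v)\ge d(v)$. So equality holds, and $d(p)<d(v)$. Following parents therefore leads to $s$ along a shortest path.
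\end{proof}

\begin{lemma}\label{lem-four}
Every clique of $G$ meets at most four of the sets $A_t$.
\end{lemma}

\begin{proof}
Let $v\in A_t$ and $b=\lfloor2d(v)\rfloor$. From $2d(v)\le2\,\dist[v]<t+1$ we get $b\le t$. If $b<t$, the label of $v$ is already correct by Lemma~\ref{lem-correct}, so $t-1\le b$. Hence $t\in\{b,b+1\}$. Within a clique the values of $d$ differ by at most $1$, so the values of $b$ differ by at most $2$.
\end{proof}

Partition the plane into half-open square \emph{cells} of side $1/2$. The points of $S$ in a cell $C$ form a clique. Their neighbors lie in the $5\times5$ block of cells centered at $C$, and we call these cells \emph{near} $C$. In round $t$, for every cell $C$ that meets $A_t$ and every nonempty cell $C'$ near $C$, we call
\[
\textsc{Update}(U,V)\qquad\text{with }U=A_t\cap C\text{ and }V=S\cap C'.
\]
For each $v\in V$ that has a neighbor in $U$, this call finds a \emph{best} neighbor $u\in U$, one minimizing $w(u)+\ell(u,v)$, and relaxes $(u,v)$. These calls implement lines 5--7. By Lemma~\ref{lem-four}, each pair $(C,C')$ causes at most four calls in the whole run, so
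\begin{equation}\label{eq-total}
\sum_{\text{calls}}\bigl(|U|+|V|\bigr)\ \le\ 4\sum_{C}\ \sum_{C'\text{ near }C}\bigl(|S\cap C|+|S\cap C'|\bigr)\ =\ 200n.
\end{equation}

\subsection{The Update}\label{sec-update}

Let $k=|U|+|V|$, and number the points of $U$ so that $w(u_1)\le\dots\le w(u_m)$. For $v\in V$, let $i(v)$ be the least index of a neighbor of $v$, if there is one. Once $i(v)$ is known, adjacency can be ignored.

\begin{lemma}\label{lem-suffix}
If $p$ minimizes $w(u)+\norm{u-v}$ over $u\in\{u_{i(v)},\dots,u_m\}$, then $p$ is a best neighbor of $v$.
\end{lemma}

\begin{proof}
The set contains every neighbor of $v$ in $U$. The point $p$ is itself a neighbor, because $w(p)+\norm{p-v}\le w(u_{i(v)})+1\le w(p)+1$.
\end{proof}

If $C=C'$, then $i(v)=1$ for all $v$, and Fact~\ref{fact-static} performs the call in $O(k\log k)$ time. If $C\ne C'$, we insert $u_m,u_{m-1},\dots,u_1$ in this order, and query each $v$ just after inserting $u_{i(v)}$. This is one OIWNN instance with at most $k\le n$ operations. It remains to find the indices.

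\begin{lemma}\label{lem-first}
If $C\ne C'$, all indices $i(v)$ can be computed in $O(k\log k)$ time and $O(k)$ space.
\end{lemma}

\begin{proof}
Write $C'=C+c$. For $u\in U$ and $v\in V$ we have $v-u=c+e$ with $e\in(-\frac12,\frac12)^2$. Then $\norm{e}<1$, and $\langle c+e,c\rangle>0$ because $c\neq0$ and its coordinates are multiples of $\frac12$. So, in orthonormal coordinates whose $y$-axis points along $c$,
\[
|x_v-x_u|<1\quad\text{and}\quad y_v>y_u .
\]
Let $I$ be the smallest interval containing all $x_v$. Each arc $g_u(x)=y_u+\sqrt{1-(x_u-x)^2}$ is defined on all of $I$, and $v$ is a neighbor of $u$ exactly when $y_v\le g_u(x_v)$.

\emph{A linear-time test.} Given $U'\subseteq U$ and $V'\subseteq V$, both sorted by $x$, we find the points of $V'$ with a neighbor in $U'$ as follows. Build the upper envelope of the arcs of $U'$ over $I$, adding them in order of $x_u$. The derivative $g_u'(x)=(x_u-x)/\sqrt{1-(x_u-x)^2}$ increases with $x_u$. So a new arc minus any earlier arc is nondecreasing, and the new arc takes over a final part of $I$, possibly empty. Keep the pieces of the envelope on a stack, rightmost on top. Pop the top piece as long as the new arc is at least as high at its left endpoint. Cut the next piece where the new arc crosses it, if it does, and push the new arc on the vacated part of $I$, if any. Each arc is pushed at most once. A final simultaneous scan of the envelope and $V'$ completes the test, in total time $O(|U'|+|V'|)$.

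\emph{Halving.} Sort $U$ and $V$ by $x$ once. Split $U$ into the half $U^-$ with the smaller indices and the half $U^+$ with the larger ones. Use the test to find the set $V^-$ of points of $V$ with a neighbor in $U^-$, and recurse on $(U^-,V^-)$ and $(U^+,V\setminus V^-)$. Each $v$ stays in the same subproblem as $u_{i(v)}$, if that point exists. So when only one point $u_j$ remains, either it is a neighbor of $v$ and $i(v)=j$, or $v$ has no neighbor in $U$. Splitting a list keeps it sorted, so each of the $O(\log k)$ levels takes $O(k)$ time. The two parts of a list replace it, so the space is $O(k)$.
\end{proof}

\subsection{Putting Everything Together}

\begin{theorem}\label{thm-exact}
Let $f(k)$ bound the time for OIWNN instances with $k$ operations, with $f(k)/k$ nondecreasing. Then SSSP in a weighted unit-disk graph on $n$ points can be solved in $O(n\log n+f(n))$ time.
\end{theorem}

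\begin{proof}
Move $s$ to the origin and discard the points farther than $n$ from it, which are unreachable. Rounding and sorting then give the nonempty cells, their points, and the near pairs in $O(n\log n)$ time.

Keep $S$ in a balanced search tree ordered by label. Each $A_t$ is found by a range query and grouped into cells by sorting, and a call changes at most $|V|$ labels. By~\eqref{eq-total} and Section~\ref{sec-update}, all work outside the OIWNN instances takes $O(n\log n)$ time and $O(n)$ space. The instances have sizes $k_j\le n$ with $\sum_jk_j\le200n$, so they cost $\sum_jf(k_j)\le\sum_jk_jf(n)/n\le200f(n)$.
\end{proof}

\begin{lemma}\label{lem-oiwnn}
An OIWNN instance with $k$ operations and at most $m$ insertions can be solved in $O(k\log^2m)$ time and $O(k)$ space.
\end{lemma}

\begin{proof}
If there is at most one insertion, scan the sequence. Otherwise cut it into two parts with at most $\lceil m/2\rceil$ insertions each. Apply Fact~\ref{fact-static} to the insertions of the first part and the queries of the second, free the space used, and recurse on both parts. Each query keeps the best answer it receives. There are $O(\log m)$ levels, and each takes $O(k\log m)$ time.
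\end{proof}

\begin{corollary}\label{cor-exact}
SSSP in a weighted unit-disk graph on $n$ points can be solved deterministically in $O(n\log^2n)$ time and $O(n)$ space.
\end{corollary}

In each of our instances a line separates the inserted points from the queries. For such instances Brewer and Wang~\cite{BW24} achieve $f(k)=O(k\log^2k/\log\log k)$, so their improvement applies to our reduction too.

\section{The Approximation Algorithm}\label{sec-approx}

Let $D(v)$ be the distance from $s$ to $v$ in $G$ under Euclidean lengths. The $(1+\varepsilon)$-approximate problem asks for a tree in $G$, rooted at $s$, whose path to each reachable $v$ has Euclidean length at most $(1+\varepsilon)D(v)$. One traversal of the tree then gives these lengths. We assume $1/n\le\varepsilon\le1$ until Theorem~\ref{thm-approx}.

Choose a power of two $N$ with $15/\varepsilon\le N<30/\varepsilon$, and put $\delta=1/N$. Let $\hat v$ be the point $v$ with both coordinates rounded down to multiples of $\delta$. Define
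\[
\rho(u,v)=\delta\bigl\lceil\norm{\hat u-\hat v}/\delta\bigr\rceil+2\delta
\qquad\text{and}\qquad
\ell(u,v)=\min\{1,\rho(u,v)\}.
\]
The edges of $G$ stay the same, and only their lengths change. Rounding two points changes their distance by at most $\sqrt2\,\delta$, so
\begin{equation}\label{eq-rho}
\norm{u-v}\le\rho(u,v)\le\norm{u-v}+5\delta .
\end{equation}
The maps $x\mapsto\delta\lceil x/\delta\rceil+2\delta$ and $x\mapsto\min\{1,x\}$ are nondecreasing and subadditive on $[0,\infty)$, so they preserve the triangle inequality. Thus $\ell$ satisfies~\eqref{eq-length}. We run Algorithm~\ref{alg} with these lengths, and afterwards make $s$ the parent of all its neighbors $v\neq s$.

\begin{lemma}\label{lem-stretch}
The resulting tree is a $(1+\varepsilon)$-approximate solution.
\end{lemma}

\begin{proof}
Neighbors of $s$ get exact paths. For any other reachable $v$ we have $D(v)>1$. By~\eqref{eq-two} for Euclidean lengths, some path of Euclidean length $D(v)$ from $s$ to $v$ has at most $2D(v)+1\le3D(v)$ edges. By~\eqref{eq-rho}, its $\ell$-length is at most $(1+15\delta)D(v)\le(1+\varepsilon)D(v)$. By Lemma~\ref{lem-correct}, this also bounds the $\ell$-length of the path found by Algorithm~\ref{alg}, and hence its Euclidean length. The last step only replaces an initial part of that path by a segment.
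\end{proof}

\subsection{The Update with Rounded Lengths}

\begin{lemma}\label{lem-rounded}
With the rounded lengths, a call \textsc{Update}$(U,V)$ with $k=|U|+|V|$ takes $O(k\log n)$ time and $O(k)$ space, plus at most one OIWNN instance. That instance has at most $\min\{k,n\}$ operations and at most $3N^2$ insertions. The call may ignore some points $u\in U$ with $w(u)>d(u)$.
\end{lemma}

Ignoring such points is harmless. The proof of Lemma~\ref{lem-correct} only needs the relaxations from vertices with correct labels, so Lemmas~\ref{lem-correct} and~\ref{lem-four} and the bound~\eqref{eq-total} still hold.

\begin{proof}
Group the points $u\in U$ by $\hat u$. There are at most $N^2$ groups, and two points of a group are joined by an edge of length $2\delta$. Discard $u$ if its group contains a point $u'$ with $w(u)>w(u')+2\delta$. This is allowed, since then $w(u)>d(u')+2\delta\ge d(u)$. All finite labels are multiples of $\delta$, so at most three distinct weights remain in each group. Hence at most $3N^2$ distinct weighted points $(\hat u,w(u))$ remain.

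Number the remaining points $u_1,\dots,u_m$ by weight, and compute the indices $i(v)$ as in Section~\ref{sec-update}, from the true positions. Then run the nearest-neighbor search of that section on the rounded positions, omitting every insertion that repeats a weighted point already inserted. The repetitions are found by sorting. For a query $v$ with $i=i(v)$, we obtain a point $p$ that minimizes $w(u)+\norm{\hat u-\hat v}$ over $\{u_i,\dots,u_m\}$. Over the same set, $p$ also minimizes
\[
w(u)+\rho(u,v)=\delta\bigl\lceil(w(u)+\norm{\hat u-\hat v})/\delta\bigr\rceil+2\delta .
\]
Every remaining neighbor $u$ of $v$ lies in this set, so
\[
w(u)+\ell(u,v)\ \ge\ \mu:=\min\{\,w(u_i)+1,\ w(p)+\rho(p,v)\,\}.
\]
If $\mu=w(u_i)+1$, the neighbor $u_i$ attains $\mu$. Otherwise $\norm{p-v}\le\rho(p,v)<1+w(u_i)-w(p)\le1$, so $p$ is a neighbor, and it attains $\mu$. In both cases we have a best neighbor.
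\end{proof}

\subsection{Putting Everything Together}

\begin{theorem}\label{thm-approx}
Let $f(k,m)$ bound the time for OIWNN instances with $k$ operations and at most $m$ insertions, with $f(k,m)/k$ nondecreasing in $k$. For $0<\varepsilon\le1$, the $(1+\varepsilon)$-approximate SSSP problem in a weighted unit-disk graph on $n$ points can be solved in $O(n\log n+f(n,O(\varepsilon^{-2})))$ time.
\end{theorem}

\begin{proof}
If $\varepsilon<1/n$, run the exact algorithm, whose instances have at most $n\le\varepsilon^{-2}$ insertions. Otherwise use Lemmas~\ref{lem-stretch} and~\ref{lem-rounded}, where $3N^2=O(\varepsilon^{-2})$. In both cases the accounting of Theorem~\ref{thm-exact} applies. The instances cost at most $200f(n,O(\varepsilon^{-2}))$ in total, and the remaining work takes $O(n\log n)$ time and $O(n)$ space.
\end{proof}

For $\varepsilon>1$ we use the algorithm for $\varepsilon=1$. Lemma~\ref{lem-oiwnn} now gives the explicit bound.

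\begin{corollary}\label{cor-approx}
For every $\varepsilon>0$, the $(1+\varepsilon)$-approximate SSSP problem in a weighted unit-disk graph on $n$ points can be solved deterministically in $O(n\log n+n\log^2(1/\varepsilon))$ time and $O(n)$ space.
\end{corollary}

\end{document}
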